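\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

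\begin{document}

\title{\Large\bf Level-zero Lakshmibai-Seshadri paths and\\
one-dimensional sums associated to\\
arbitrary Kirillov-Reshetikhin crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realize a tensor product of Kirillov-Reshetikhin crystals as an explicitly
described set of Lakshmibai-Seshadri paths of level-zero shape, in such a way
that the energy function becomes the degree function. The construction is uniform
in the affine type, and the factors need not be perfect or of the same level.
\end{abstract}

\section{Introduction.}

The one-dimensional sums (1dsums) of \cite{HKOTY,HKOTT} are generating functions
of the energy on tensor products of Kirillov-Reshetikhin (KR) crystals $B^{i,s}$.
For products in which every factor has $s=1$, Naito and Sagaki \cite{NS} proved
that the energy equals a degree function on Lakshmibai-Seshadri (LS) paths of
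level-zero shape. Our aim is to remove the restriction $s=1$.

To state the results, let $\Fg$ be an affine Lie algebra of any type, with index
set $I=I_0\sqcup\{0\}$, Weyl group $W$, and level-zero fundamental weights
$\vpi_i$. Fix
\[
B=B^{i_1,s_1}\otimes\cdots\otimes B^{i_n,s_n},\qquad
\lambda=\sum_{k=1}^n s_k\vpi_{i_k},
\]
and let $D_B$ be the energy function of $B$ (see \S\ref{ss:KR}). Let
$\BB(\lambda)_{\cl}$ be the crystal of projected LS paths of shape $\lambda$, and
$\Deg_\lambda$ its degree function. An element of a crystal is \emph{highest} if it
is killed by $e_j$ for all $j\in I_0$. A \emph{classical component} is a connected
component for the arrows labeled by $I_0$.

For a highest path $\eta$ and $i\in I_0$, we define in \S\ref{ss:words} a word
$\bw_i(\eta)$ in the letters $0$ and $1$. One applies operators $e_j^{\max}$ to
$\eta$, following a gallery that runs beside the wall of $\alpha_i$, until at most
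two directions remain, and then reads off the directions. The word has length
$m_i\lambda(h_i)$, where $m_i=2$ if $\Fg$ is of type $A^{(2)}_{2\ell}$ and $i=\ell$,
and $m_i=1$ otherwise.

Regard a letter $1$ as a ball, and let $T_s$ be the following operation on words
\cite{TM}. A carrier of capacity $s$, initially empty, passes along the word from
left to right. At a letter $1$ it takes the ball, unless it is full. At a letter $0$
it leaves a ball, unless it is empty. Its final load is discarded. For
$\xi=(\xi_1,\dots,\xi_p)$ put $T_\xi=T_{\xi_1}\circ\cdots\circ T_{\xi_p}$.

Let $\xi^{(i)}$ be the list of those $s_k$ for which $i_k=i$, each written $m_i$
times. We call a highest path $\eta$ \emph{$\xi$-admissible} if
\[
T_{\xi^{(i)}}\bigl(\bw_i(\eta)\bigr)=00\cdots0\qquad\text{for all } i\in I_0 .
\]
Let $\BB(\lambda;\xi)\subset\BB(\lambda)_{\cl}$ be the union of the classical
components of the $\xi$-admissible paths.

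\begin{ithm}\label{i:main}
There is a canonical weight-preserving bijection $\Theta:B\to\BB(\lambda;\xi)$,
commuting with $e_j$ and $f_j$ for $j\in I_0$, such that
\[
\Deg_\lambda(\Theta(b))=D_B(b)\qquad\text{for all } b\in B .
\]
Moreover, $\ve_0(\Theta(b))=\ve_0(b)$ for all highest $b$.
\end{ithm}

If all $s_k=1$, then $\BB(\lambda;\xi)=\BB(\lambda)_{\cl}$, and $\Theta$ is the inverse
of the isomorphism in \cite[Theorem~1]{NS}. In general $\Theta$ cannot commute with
$e_0$ and $f_0$, because $\BB(\lambda)_{\cl}$ is connected.

For $\kappa\in\BZ_{\ge0}\cup\{\infty\}$, let $X_\kappa(B,\mu;q)$ be the sum of
$q^{D_B(b)}$ over the highest $b\in B$ with $\wt b=\mu$ and $\ve_0(b)\le\kappa$. This is
the level-restricted 1dsum if $\kappa$ is finite, and the classically restricted one
if $\kappa=\infty$.

\begin{icor}\label{i:sum}
We have
\[
X_\kappa(B,\mu;q)=\sum_\eta q^{\Deg_\lambda(\eta)},
\]
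where $\eta$ runs over the $\xi$-admissible paths such that $\eta(1)=\mu$ and
$(\eta(t))(h_0)\ge-\kappa$ for all $t\in[0,1]$.
\end{icor}

\begin{icor}\label{i:mono}
Let $B'$ be a second tensor product with the same $\lambda$ and with lists
$\xi'^{(i)}$. If $\xi^{(i)}$ dominates $\xi'^{(i)}$ as a partition for every $i$, then
$\BB(\lambda;\xi)\subset\BB(\lambda;\xi')$. Hence
$X_\kappa(B',\mu;q)-X_\kappa(B,\mu;q)$ has nonnegative coefficients.
\end{icor}

Let us compare these results with earlier work. For $s=1$ in untwisted types, the
paths and their degrees were described through the quantum Bruhat graph in
\cite{LNSSS}. For perfect crystals of nonexceptional type, the energy was identified
with the grading of Demazure crystals of positive level in \cite{FSS,ST,Na}.

The closest result is due to Lenart and Scrimshaw \cite[Corollary~4.1]{LS}. For
nonexceptional types and perfect factors of one common level, they identify $B$ with
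a connected component of a product of crystals $B^{i,1}$, after certain $0$-arrows
are deleted on both sides. They conjecture an extension to exceptional types, and
leave the explicit description of the component to later work. Energy-preserving
embeddings obtained by splitting off columns go back to \cite{SW} in type $A$, and in
nonexceptional types their existence can be extracted from the rigged configuration
bijection \cite{OSS}. What is new in Theorem~\ref{i:main} is a construction that is
uniform in the type and in the factors, together with a test for its image in terms
of the path.

Computing the energy along a sequence of operators $e_j^{\max}$ is an idea of
\cite[\S4.4]{NS}. The integers recorded along such a sequence play the role of Lusztig
data (cf.\ \cite{MG}), and the use of faces of rank two is modeled on affine
Mirkovi\'c-Vilonen polytopes \cite{BKT}.

Two points are not settled here. First, as in \cite{HKOTT}, we assume that the factors
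exist as simple crystals having combinatorial $R$-matrices and local energy functions.
This is known in all nonexceptional types, and we do not prove it in the remaining
cases. Second, the definition of $D_B$ involves a classically lowest element of each
factor, and we take the extremal one. This gives the normalized energy of \cite{HKOTT}
in all nonexceptional types, and in all types when all $s_k=1$ (Remark~\ref{rem:flat}).
For exceptional types with $s>1$ we do not prove that other choices give the same
function.

Section~\ref{s:pre} fixes notation and recalls the results that we use.
Section~\ref{s:edge} studies the edges of a simple crystal and defines the words
$\bw_i(\eta)$. Section~\ref{s:main} proves a key proposition, which reduces the
comparison of two simple crystals to their edges, and deduces the results above.

\section{Preliminaries.}\label{s:pre}

\subsection{Affine Lie algebras and alcoves.}

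We use the notation of \cite[\S2.1]{NS}, with nodes numbered as in \cite{Kac}. In
particular, $\alpha_j$, $h_j$, $r_j$ are the simple roots, coroots and reflections,
$\delta=\sum a_j\alpha_j$ is the null root, and $\cl$ is the projection modulo $\delta$.
We write $\ol\beta=\cl(\beta)$ for a root $\beta$, and we omit $\cl$ for weights of level
zero. For $J\subsetneq I$, let $W_J=\langle r_j\mid j\in J\rangle$, with longest element
$w_J$. Put $W_0=W_{I_0}$ and $w_0=w_{I_0}$.

Let $V=\bigoplus_{i\in I_0}\BR\ol\alpha_i$, with its invariant inner product. For a real
root $\beta$, the coordinates of $\ol\beta$ are all nonnegative or all nonpositive, and we
write $\ol\beta>0$ or $\ol\beta<0$ accordingly. We regard
$\beta\in k\delta+\sum_{i\in I_0}\BR\alpha_i$ as the affine function
$p\mapsto(\ol\beta,p)+k$ on $V$. Its zero set is a \emph{wall}.

The group $W$ permutes the alcoves simply transitively, and it acts on weights through
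linear parts. We identify $x\in W$ with the alcove on which all the roots $x\alpha_j$,
$j\in I$, are positive. An alcove is \emph{around} a point if its closure contains that
point.

Write $x\preceq y$ if every real root $\beta$ with $\ol\beta>0$ that is positive on $x$ is
also positive on $y$. This is a partial order, and $x\prec xr_j$ if and only if
$\ol{x\alpha_j}<0$. A gallery from $x$ to an alcove $y\succeq x$ is minimal if and only if
it is increasing. We have $w_0\preceq w$ for all $w\in W_0$. Also $1\preceq x$ if and only
if $x$ lies in the dominant chamber.

For $L\subset I_0$, an \emph{$L$-root} is a real root $\beta$ with
$\ol\beta\in\sum_{i\in L}\BR\ol\alpha_i$. The walls of the $L$-roots cut $V$ into
\emph{$L$-alcoves}, which we order in the same way. An $L$-alcove is the product of a vector
space with one simplex for each connected component of $L$. Put
$\nu_L=\sum_{k\in I_0\setminus L}\vpi_k$. Then $(\ol\beta,\nu_L)$ is zero for $L$-roots, and
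has the sign of $\ol\beta$ for all other real roots.

\begin{lem}\label{l:far}
Let $L\subset I_0$, $p\in V$ and $x\in W$. For all large $t$ outside a discrete set, the
alcoves around $p+t\nu_L$ correspond bijectively, by inclusion, to the $L$-alcoves around
$p$. Such an alcove is $\succeq x$ whenever its $L$-alcove is $\succeq$ the $L$-alcove of
$x$. In particular, the alcoves in a given $L$-alcove form a directed set.
\end{lem}

\begin{proof}
The $L$-roots are constant on the ray $p+t\nu_L$, and every other root with $\ol\beta>0$
increases linearly on it. There are only finitely many vectors $\ol\beta$, and the constant
terms of the roots that are positive on $x$ are bounded below. The assertions follow.
\end{proof}

\subsection{Simple crystals.}

A crystal is \emph{regular} if its restriction to each $J\subsetneq I$ is a disjoint union
of highest weight crystals. Then $W$ acts on it by operators $S_x$, where $S_j=S_{r_j}$
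reverses each $j$-string. An element $b$ is \emph{extremal} if, for all $x$ and $j$, the
element $S_xb$ is killed by $e_j$ or by $f_j$.

A finite regular crystal with weights in $V$ is \emph{simple} if its extremal elements form
one $W$-orbit and each of them is the only element of its weight. We always write $u$ for the
extremal element of dominant weight, and call $\wt u$ the \emph{top weight}. Simple crystals
are connected, and tensor products of simple crystals are simple
\cite[Lemmas~1.9 and 1.10]{AK}.

Put $E_j=e_j^{\max}$ and $a_+=\max(a,0)$. In Kashiwara's convention for tensor products,
\begin{equation}\label{e:tensor}
\begin{aligned}
E_j(b\otimes c)&=E_jb\otimes e_j^{(\ve_j(c)-\vp_j(b))_+}c,\\
\vp_j(b\otimes c)&=\vp_j(c)+(\vp_j(b)-\ve_j(c))_+ .
\end{aligned}
\end{equation}
Applying the $E_j$ along a reduced word for $w_J$ leads to the $J$-highest element of the
$J$-component \cite{Li}. Hence the $E_j$ satisfy the braid relations, and we can define
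\[
b^x=E_{j_N}\cdots E_{j_1}b\qquad\text{for a reduced expression } x=r_{j_1}\cdots r_{j_N}.
\]
If $b$ is highest, then $b^{wx}=b^x$ for all $w\in W_0$ and $x\in W$.

\subsection{LS paths and the degree function.}

Let $\lambda\in\sum_{i\in I_0}\BZ_{\ge0}\vpi_i$. The crystal $\BB(\lambda)_{\cl}$ consists of the
projections to $V$ of the LS paths of shape $\lambda$, with Littelmann's root operators. All
directions of these paths lie in $W_0\lambda$. The crystal is simple, and $u$ is the straight
line to $\lambda$ \cite[Remarks~2.4.2 and 2.4.3]{NS}.

Each $\eta\in\BB(\lambda)_{\cl}$ has a unique lift $\pi_\eta$ that lies in the connected component
of the straight line and has initial direction in $\lambda-\sum_{i\in I_0}\BZ_{\ge0}\alpha_i$. The
integer $\Deg_\lambda(\eta)$ is defined by
$\pi_\eta(1)\in\lambda-a_0^{-1}\Deg_\lambda(\eta)\delta+\sum_{i\in I_0}\BR\alpha_i$. We need only the
following consequence of \cite[Lemmas~2.2.10, 2.2.11, 3.2.1 and 3.2.2]{NS}.

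\begin{lem}\label{l:deg}
The function $\Deg_\lambda$ is constant on classical components, and $\Deg_\lambda(u)=0$. If $\eta$
is highest and $1\preceq z\prec zr_0$, then
\[
\Deg_\lambda(E_0\eta^z)=\Deg_\lambda(\eta^z)-\ve_0(\eta^z)-(z^{-1}\lambda)(h_0).
\]
\end{lem}

\subsection{KR crystals and energy functions.}\label{ss:KR}

By a \emph{KR crystal} $B^{i,s}$ we mean a simple crystal, of top weight $s\vpi_i$, that comes from
a crystal base or pseudobase of the KR module $W^{(i)}_s$.

Let $B=B_1\otimes\cdots\otimes B_n$ with $B_k=B^{i_k,s_k}$. For all $k$ and $l$, we assume that
there are an isomorphism $R:B_k\otimes B_l\to B_l\otimes B_k$ and a function
$H:B_k\otimes B_l\to\BZ$ with the following properties. The function $H$ is constant on classical
components, and $H(u\otimes u)=0$. The difference $H(e_0v)-H(v)$ is $1$ if $e_0$ acts on the left
factor of both $v$ and $R(v)$, is $-1$ if it acts on the right factor of both, and is $0$
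otherwise. These assumptions hold in all nonexceptional types \cite{KMN1,OS,O}. By simplicity, $R$
is unique, and it is the identity if $B_k=B_l$.

Let $b=b_1\otimes\cdots\otimes b_n$ and $k\le l$. Move the factor $B_l$ to position $k$ by
$R$-matrices, and let $b_l^{(k)}\in B_l$ be the resulting entry in that position. With
$u^\flat=S_{w_0}u\in B_l$, the energy function is
\begin{equation}\label{e:D}
D_B(b)=\sum_{k<l}H\bigl(b_k\otimes b_l^{(k+1)}\bigr)+\sum_{l=1}^nH\bigl(u^\flat\otimes b_l^{(1)}\bigr).
\end{equation}
This is the formula of \cite[\S4.1]{NS}, with $u^\flat$ as the classically lowest element. For this
choice $D_B(u)=0$, so no normalizing constant is needed.

\section{Edges of simple crystals.}\label{s:edge}

In \S\S\ref{ss:traj}--\ref{ss:edge}, $B$ is any simple crystal, of top weight $\lambda$.

\subsection{Trajectories.}\label{ss:traj}

The \emph{trajectory} of $c\in B$ from an alcove $x$ is the family $c(z)=c^{x^{-1}z}$, $z\succeq x$.
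Put $\mu_z=z\wt c(z)$. For $x\preceq z\prec zr_j$ we have $c(zr_j)=E_jc(z)$, and therefore
\begin{equation}\label{e:mu}
\mu_{zr_j}=\mu_z-\vp_j(c(z))\,\ol{z\alpha_j}.
\end{equation}
Thus $\mu_z$ increases with $z$ in the dominance order.

\begin{lem}\label{l:conv}
{\rm(1)} We have $c(z)=S_{z^{-1}}u$ for all sufficiently large $z\succeq x$. All weights of $B$ lie in
$\lambda-\sum_{i\in I_0}\BR_{\ge0}\ol\alpha_i$.

\noindent{\rm(2)} Let $i\in I_0$. Then $\mu_z\in\lambda+\BR\ol\alpha_i$ for all sufficiently large
$z\succeq x$ in the $\{i\}$-alcove of $x$.
\end{lem}

\begin{proof}
(1) Since $B$ is finite and the alcoves form a directed set, $\mu_z$ is constant for $z\succeq z_0$, for
some $z_0$. By \eqref{e:mu}, $\vp_j(c(z))=0$ and $E_jc(z)=S_jc(z)$ whenever $z_0\preceq z\prec zr_j$.
Hence $c(z)=S_{z^{-1}}c_\infty$ for $z\succeq z_0$, with a fixed $c_\infty\in B$.

A subgroup of finite index in the translation group acts trivially on $B$, and it can move any alcove
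above $z_0$. So $f_jS_{z^{-1}}c_\infty=\bzero$ for \emph{all} $z\in W$ and $j\in I$ with
$\ol{z\alpha_j}<0$. Replacing $z$ by $zr_j$ gives $e_jS_{z^{-1}}c_\infty=\bzero$ when $\ol{z\alpha_j}>0$.
Thus $c_\infty$ is extremal and highest, that is, $c_\infty=u$. The statement on weights follows from
\eqref{e:mu} with $x=1$.

(2) Put $\nu=\nu_{\{i\}}$. For an $\{i\}$-alcove $\ba$ above or equal to that of $x$, let $M(\ba)$ be the
maximum of $(\mu_z,\nu)$ over the alcoves $z\succeq x$ in $\ba$. Let $\ba\prec\ba'$ be adjacent.
Lemma~\ref{l:far}, applied to a point of their common wall, gives adjacent alcoves $z\subset\ba$ and
$zr_j\subset\ba'$ at which the two maxima are attained. As $(\ol{z\alpha_j},\nu)=0$, equation
\eqref{e:mu} gives $M(\ba)=M(\ba')$. By (1), the common value is $(\lambda,\nu)$, and a weight of $B$ with
this value lies in $\lambda+\BR\ol\alpha_i$.
\end{proof}

\subsection{Edge crystals.}\label{ss:edge}

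Fix $i\in I_0$ and put $\nu=\nu_{\{i\}}$. The \emph{edge} $B_{[i]}$ is the set of elements of $B$ whose
weight lies in $\lambda+\BR\ol\alpha_i$, or equivalently maximizes $(\cdot,\nu)$. Let $\Sigma_i$ be the
$\{i\}$-alcove containing the alcove $1$. It is a strip $\{\gamma_0>0,\ \gamma_1>0\}$, where
$\gamma_1=\alpha_i$ and $\gamma_0$ is a real root with $\ol\gamma_0=-\ol\alpha_i/m_i$; see
\cite[Proposition~6.3]{Kac}.

Suppose that $z\wt c\in\lambda+\BR\ol\alpha_i$ and that $z\alpha_j$ is not an $\{i\}$-root. By maximality,
\begin{equation}\label{e:end}
f_jc=\bzero\ \text{ if }\ \ol{z\alpha_j}<0,\qquad e_jc=\bzero\ \text{ if }\ \ol{z\alpha_j}>0 .
\end{equation}

For $k\in\{0,1\}$, choose an alcove $x\subset\Sigma_i$ and $j\in I$ with $x\alpha_j=\gamma_k$. Define
operators on $B_{[i]}$ by $e_{\gamma_k}=S_xe_jS_x^{-1}$ and $f_{\gamma_k}=S_xf_jS_x^{-1}$. They give rise to
$\ve_{\gamma_k}$, $\vp_{\gamma_k}$ and $E_{\gamma_k}$ in the usual way.

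\begin{lem}\label{l:edge}
These operators do not depend on the choice of $(x,j)$. On
$(B\otimes B')_{[i]}=B_{[i]}\otimes B'_{[i]}$ they obey the tensor product rule.
\end{lem}

\begin{proof}
If $|I_0|=1$, there is only one choice. Otherwise, the facets of alcoves in the wall of $\gamma_k$ are
connected through faces of codimension two. So it suffices to compare $(x,j)$ with $(xw,j')$, where
$w\in W_J$, $|J|=2$, $j,j'\in J$, and $w\alpha_{j'}=\alpha_j$.

Consider the $J$-component of an element of $S_x^{-1}B_{[i]}$. The form $(\cdot,x^{-1}\nu)$ vanishes on
$\ol\alpha_j$, but not on the other simple root of $J$. Hence the elements of the component that maximize
it form a single $j$-string, namely the one through the highest or the lowest element. Likewise, those
that maximize $(\cdot,(xw)^{-1}\nu)$ form a single $j'$-string. The map $S_w$ takes the second string onto
the first, and the weights in a string are distinct. So $S_we_{j'}S_w^{-1}=e_j$ on the first string.

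A minimal gallery from $1$ to $x$ stays in $\Sigma_i$. By \eqref{e:end}, each $S_j$ along it is applied to a
tensor whose two factors are both killed by $e_j$, or both killed by $f_j$. Thus $S_x^{-1}$ acts factorwise
on the edge, which proves the second assertion.
\end{proof}

The dihedral group generated by the reflections in $\gamma_0$ and $\gamma_1$ permutes the $\{i\}$-alcoves
simply transitively. So every alcove can be written uniquely as $z=v\hat z$, with $v$ in this group and
$\hat z\subset\Sigma_i$. If $z\wt c\in\lambda+\BR\ol\alpha_i$, put $[c]_z=S_{\hat z}c\in B_{[i]}$. For
$z\prec zr_j$, \eqref{e:end} and Lemma~\ref{l:edge} give
\begin{equation}\label{e:transport}
[E_jc]_{zr_j}=
\begin{cases}
[c]_z&\text{if $z\alpha_j$ is not an $\{i\}$-root},\\
E_{\gamma_k}[c]_z&\text{if }\hat z\alpha_j=\gamma_k .
\end{cases}
\end{equation}
Along an increasing gallery that starts in the strip $r_i\Sigma_i$, the second case occurs with
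$k=1,0,1,0,\dots$ in turn. We therefore associate to $a\in B_{[i]}$ the sequence
\[
\bn(a)=\bigl(\vp_{\gamma_1}(a),\ \vp_{\gamma_0}(E_{\gamma_1}a),\ \vp_{\gamma_1}(E_{\gamma_0}E_{\gamma_1}a),\ \dots\bigr).
\]
By Lemma~\ref{l:conv}\,(1), the elements $a,E_{\gamma_1}a,E_{\gamma_0}E_{\gamma_1}a,\dots$ eventually alternate
between $u$ and $S_iu$. In particular $B_{[i]}$ is connected. By \eqref{e:mu}, $\bn(a)$ determines the weights
of all these elements, hence the exponents of the operators applied, and hence $a$.

\begin{dfn}\label{d:proj}
For a highest $b\in B$, put $b_{[i]}=S_zb^z\in B_{[i]}$, where $z\succeq1$ is any alcove in $\Sigma_i$ with
$z\wt b^z\in\lambda+\BR\ol\alpha_i$. Such a $z$ exists by Lemma~\ref{l:conv}\,(2). The result is independent of
$z$ by Lemma~\ref{l:far} and \eqref{e:transport}.
\end{dfn}

\subsection{Binary words.}\label{ss:words}

Let $\sB^s=\{0,1,\dots,s\}$ be the KR crystal of type $A_1^{(1)}$. Here $e_1$ adds $1$ and $e_0$ subtracts $1$,
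whenever the result lies in $\sB^s$. For $\xi=(\xi_1,\dots,\xi_p)$ put
$\sB_\xi=\sB^{\xi_1}\otimes\cdots\otimes\sB^{\xi_p}$. This simple crystal is its own edge, so $\bn$ is defined
and injective on it. Binary words of length $N$ are the elements of $\sB_{(1^N)}$.

Let $|\xi|=m_i\lambda(h_i)$. We say that an edge $B_{[i]}$ \emph{has type $\xi$} if there is an injection
$\iota:B_{[i]}\to\sB_\xi$ with $\iota(u)=u$ such that:
\begin{itemize}
\item the operators $e_{\gamma_0},f_{\gamma_0},e_{\gamma_1},f_{\gamma_1}$ correspond to
$e_0,f_0,e_1^{m_i},f_1^{m_i}$, respectively;
\item $\ve_1$ and $\vp_1$ are divisible by $m_i$ on the image.
\end{itemize}
For $m_i=1$ this just says that $B_{[i]}\cong\sB_\xi$. By Lemma~\ref{l:edge}, types are concatenated under tensor
products.

Suppose that $B$ and $B'$ have the same top weight, and that their edges have types $\xi$ and $\xi'$. Then for
$a\in B_{[i]}$,
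\begin{equation}\label{e:virtual}
\bn(a)\in\bn(B'_{[i]})\iff\bn(\iota a)\in\bn(\sB_{\xi'}).
\end{equation}
Indeed, $\iota$ multiplies the entries $\vp_{\gamma_1}$ of $\bn$ by $m_i$ and preserves the others. An element of
$\sB_{\xi'}$ with the same sequence as $\iota a$ is obtained from $u$ by the same monomial in $f_0$ and
$f_1^{m_i}$ as $\iota a$ is. So it lies in $\iota(B'_{[i]})$.

\begin{lem}\label{l:LSedge}
Put $N=m_i\lambda(h_i)$. The edge of $\BB(\lambda)_{\cl}$ at $i$ has type $(1^N)$. A path in it has constant
direction $\lambda$ or $r_i\lambda$ on each interval $[\frac{k-1}N,\frac kN]$, and $\iota$ records these two
directions as $1$ and $0$.
\end{lem}

\begin{proof}
The directions of a path in the edge all maximize $(\cdot,\nu)$ on $W_0\lambda$, so each is $\lambda$ or
$r_i\lambda$. If $N=0$ there is nothing more to prove. For $x\subset\Sigma_i$, the operator $S_x^{-1}$ acts on such
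a path pointwise by $x^{-1}$, because each $S_j$ is applied to a path on which $h_j$ is monotone. Thus
$e_{\gamma_k}$ and $f_{\gamma_k}$ are Littelmann's root operators for $\ol\gamma_k$.

For a path coming from a word, the coroot of $\gamma_0$ changes by $\pm1$ on each interval, and that of $\gamma_1$
by $\pm1/m_i$. The local minima of both functions are integers \cite[Remark~2.2.8]{NS}. So the root operators act
on the word as $e_0,f_0,e_1^{m_i},f_1^{m_i}$, and the divisibility condition holds. Since the edge is connected and
contains the word $11\cdots1$, all its elements come from words.
\end{proof}

\begin{dfn}\label{d:word}
For a highest $\eta\in\BB(\lambda)_{\cl}$, put $\bw_i(\eta)=\iota(\eta_{[i]})$. Explicitly, $\eta_{[i]}$ is the path
$t\mapsto z(\eta^z(t))$, with $z$ as in Definition~\ref{d:proj}.
\end{dfn}

\begin{lem}\label{l:KRedge}
The edge of $B^{i,s}$ at a node other than $i$ is a point. The edge at $i$ has type $(s)$ if $m_i=1$, and type
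$(s,s)$ if $m_i=2$.
\end{lem}

\begin{proof}
The first assertion holds because $r_k$ fixes $s\vpi_i$ for $k\in I_0\setminus\{i\}$. Let $m_i=1$. By the character
formula for KR modules (\cite{H}; see also \cite[\S3.2]{OS}), $W^{(i)}_s$ has no classical component with highest
weight $s\vpi_i-k\alpha_i$, $k>0$. So the edge has $s+1$ elements, of distinct weights. They form a single string
for each of $\gamma_0$ and $\gamma_1$, which gives $\sB^s$.

Let $m_i=2$. The weight spaces of $W^{(i)}_s$ on the edge form the KR module for the quantum affine subalgebra of
type $A_2^{(2)}$ attached to the node $i$ \cite{CP}. This subalgebra is generated by the Chevalley generators at $i$
and by the images of those at $j$ under the braid group operator of $x$, for a suitable $x\subset\Sigma_i$ with
$x\alpha_j=\gamma_0$ (see \cite[\S3]{BN}). By \eqref{e:end}, on these weight spaces the inverse of that operator is a
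product of divided powers applied to ends of strings. It therefore lifts $S_x^{-1}$, up to scalars that only rescale
the spectral parameter. Hence the edge is the KR crystal $B^{1,s}$ of type $A_2^{(2)}$.

That crystal consists of the pairs $(a,b)\in\BZ_{\ge0}^2$ with $a+b\le s$ (see \cite{KMN2,HKOTT}). The operator
$e_1$ sends $(a,b)$ to $(a+1,b-1)$. The operator $e_0$ sends it to $(a-1,b)$ if $a>b$, and to $(a,b+1)$ if $a\le b$.
Put
\[
\iota(a,b)=\bigl(s-b-\min(a,b)\bigr)\otimes\bigl(a+\min(a,b)\bigr)\in\sB^s\otimes\sB^s .
\]
By the tensor product rule, this element has $\ve_1=2b$ and $\vp_1=2a$, and $\iota$ commutes with $e_0$. The
$1$-strings of $\sB^s\otimes\sB^s$ have distinct lengths, so $\iota$ turns $e_1$ into $e_1^2$.
\end{proof}

Consequently, the edge at $i$ of a tensor product of KR crystals has type $\xi^{(i)}$.

\section{Energy functions as degree functions.}\label{s:main}

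\subsection{Main results.}

Let $B$, $\lambda$ and $\xi^{(i)}$ be as in the Introduction. Theorem~\ref{i:main} is the combination of the
following two statements.

\begin{thm}\label{t:embed}
There is a unique map $\Theta:B\to\BB(\lambda)_{\cl}$ that commutes with $e_j$ and $f_j$ for $j\in I_0$ and satisfies
\begin{equation}\label{e:char}
\wt\bigl(\Theta(b)^x\bigr)=\wt(b^x)\qquad\text{for all highest $b\in B$ and all $x\in W$}.
\end{equation}
It is injective, and its image is $\BB(\lambda;\xi)$.
\end{thm}

\begin{thm}\label{t:energy}
We have $\Deg_\lambda(\Theta(b))=D_B(b)$ for all $b\in B$.
\end{thm}

Taking $x=r_0$ in \eqref{e:char} gives the assertion on $\ve_0$ in Theorem~\ref{i:main}. We prove some lemmas in
\S\ref{ss:lemmas} and the key proposition in \S\ref{ss:key}. The two theorems are then proved in \S\ref{ss:pf1} and
\S\ref{ss:pf2}.

\begin{ex}
Let $\Fg$ be of type $C_2^{(1)}$ and $\lambda=3\vpi_1$. Write a path as the list of its three steps
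$\pm\epsilon_1,\pm\epsilon_2$, abbreviated to $1,\bar1,2,\bar2$. We may take $z=r_0r_1$ in Definition~\ref{d:word}.
The highest paths are as follows.
\[
\begin{array}{c|cccccc}
\eta&111&11\bar1&112&1\bar11&121&12\bar2\\ \hline
\bw_1(\eta)&111&111&110&110&101&101\\
\Deg_\lambda(\eta)&0&-1&-1&-2&-2&-3
\end{array}
\]
The operator $T_3$ empties only the word $111$, while $T_2T_1$ empties $111$ and $110$. So the first two columns give
$B^{1,3}$, and the first four give $B^{1,2}\otimes B^{1,1}$. None of the crystals $B^{1,3}$, $B^{1,1}$ is perfect.
\end{ex}

\subsection{Some lemmas.}\label{ss:lemmas}

We begin with rank one.

\begin{lem}\label{l:rank1}
Let $|\xi|=|\xi'|=N$.

\noindent{\rm(1)} If $\xi$ dominates $\xi'$ as a partition, then $\bn(\sB_\xi)\subset\bn(\sB_{\xi'})$. In particular,
$\bn(\sB_\xi)\subset\bn(\sB_{(1^N)})$.

\noindent{\rm(2)} A word $w$ of length $N$ satisfies $\bn(w)\in\bn(\sB_\xi)$ if and only if $T_\xi(w)=00\cdots0$.
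\end{lem}

\begin{proof}
By \eqref{e:tensor}, $\bn(a\otimes c)$ depends on $a$ only through $\bn(a)$. An element $o=0\otimes\cdots\otimes0$ has
$\bn(o)=(0,0,\dots)$, and hence $\bn(o\otimes c)=\bn(c)$. The combinatorial $R$-matrices of type $A_1^{(1)}$ \cite{NY}
permute the factors of $\sB_\xi$ and preserve $\bn$.

(1) By these remarks, it suffices to pass from $(a,b)$ to $(a-1,b+1)$, where $a\ge b+2$ and $b\ge0$. The elements of
$\sB^a\otimes\sB^b$ are $e_1^t(k\otimes0)$, with $0\le k\le\min(a,b)$ and $0\le t\le a+b-2k$. Such an element has the
sequence $(t,k,0,0,\dots)$. The set of these sequences grows under the indicated step.

(2) The $R$-matrix $\sB^s\otimes\sB^1\to\sB^1\otimes\sB^s$ is the rule of the carrier. It fixes $0\otimes0$, sends
$s\otimes1$ to $1\otimes s$, and otherwise acts by $k\otimes1\mapsto0\otimes(k+1)$ and $k\otimes0\mapsto1\otimes(k-1)$.
So the isomorphism $\sB_\xi\otimes\sB_{(1^N)}\to\sB_{(1^N)}\otimes\sB_\xi$ sends $o\otimes w$ to $T_\xi(w)\otimes c$ for
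some $c$, and $\bn(w)=\bn(T_\xi(w)\otimes c)$.

If $T_\xi(w)=o$, then $\bn(w)=\bn(c)$. Conversely, if $\bn(w)=\bn(c')$ with $c'\in\sB_\xi$, then
$\bn(o\otimes c')=\bn(T_\xi(w)\otimes c)$. Since $\bn$ is injective, $T_\xi(w)=o$.
\end{proof}

From now until the end of \S\ref{ss:key}, $B$ and $B'$ are arbitrary simple crystals with the same top weight
$\lambda$. We call $c'\in B'$ a \emph{match of $c\in B$ at $x$} if their trajectories from $x$ satisfy
$\wt c(z)=\wt c'(z)$ for all $z\succeq x$. In that case $c'(y)$ is a match of $c(y)$ at $y$ for every $y\succeq x$.

\begin{lem}\label{l:match}
{\rm(1)} An element has at most one match at $x$.

\noindent{\rm(2)} Let $y\succeq x$. Suppose that the trajectories of $c$ and $c'$ from $x$ have the same weights along one
minimal gallery from $x$ to $y$, and that $c'(y)$ is a match of $c(y)$ at $y$. Then $c'$ is a match of $c$ at $x$.

\noindent{\rm(3)} Let $\emptyset\ne J\subsetneq I$, suppose that $x\prec xr_j$ for all $j\in J$, and put $y=xw_J$. If
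$c(yr_j)$ has a match at $yr_j$ for every $j\in J$, then $c$ has a match at $x$.
\end{lem}

\begin{proof}
(1) For large $z$ we have $c'(z)=S_{z^{-1}}u$. The weights along a gallery from $x$ to $z$ determine the exponents of the
operators applied, and hence determine $c'$.

(2) Let $z\succeq x$, and choose $z'$ above both $y$ and $z$. The weights agree along one minimal gallery from $x$ to $z'$.
Some minimal gallery from $x$ to $z'$ passes through $z$, so it suffices to show that agreement survives a braid move.

Let the move involve the two indices in $J$. At the end of the segment being changed, the two trajectories are at $J$-highest
elements of the same weight. Their $J$-components are therefore isomorphic. The isomorphism identifies the elements at the
beginning of the segment, as these are obtained from the $J$-highest elements by the same monomial. So the weights also agree
along the other side of the braid move.

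(3) We have $x\preceq xw\preceq y$ for all $w\in W_J$. Let $c''$ be the match of $c(y)$ at $y$. By (1), for each $j\in J$ it is
obtained by applying $E_j$ to the match of $c(yr_j)$. Hence $c''$ is $J$-highest, as is $c(y)$, and they have the same weight.
Let $c'$ correspond to $c$ under the isomorphism of their $J$-components. By (2), $c'$ is a match of $c$ at $x$.
\end{proof}

\subsection{Key proposition.}\label{ss:key}

\begin{prop}\label{p:key}
Let $b\in B$ be highest. The following are equivalent.

\noindent{\rm(A)} There is $b'\in B'$ such that $\wt(b'^{\,x})=\wt(b^x)$ for all $x\in W$.

\noindent{\rm(B)} For every $i\in I_0$, we have $\bn(b_{[i]})\in\bn(B'_{[i]})$.

\noindent The element $b'$ in {\rm(A)} is unique and highest.
\end{prop}

\begin{proof}
Consider the trajectory of $b$ from $w_0$. As $b$ is highest, it is given by $b(z)=b^z$. A match $b'$ of $b$ at $w_0$ is highest,
since $w_0\prec w_0r_i$ for all $i\in I_0$. Every element of $W$ has the form $wz$ with $w\in W_0$ and $z\succeq1$. It follows that
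(A) says exactly that $b'$ is a match of $b$ at $w_0$. This proves the last assertion.

Call an alcove $z\succeq w_0$ \emph{matched} if $b(z)$ has a match at $z$. Call an $L$-alcove matched if it contains a matched
alcove. Every alcove above a matched alcove is matched, and by Lemma~\ref{l:far} the same is true for $L$-alcoves. Let $\bo_L$ be the
$L$-alcove containing $w_0$. Then (A) says that $\bo_{I_0}$ is matched.

We next show that condition (B) at $i$ says that $\bo_{\{i\}}=r_i\Sigma_i$ is matched. For $z$ as in Definition~\ref{d:proj}, we have
$w_0\preceq r_i\preceq r_iz$ and $[b(r_iz)]_{r_iz}=b_{[i]}$. The alcoves $r_iz$ are cofinal in $r_i\Sigma_i$. By \eqref{e:mu} and
\eqref{e:transport}, an element $c'\in B'$ is a match of $b(r_iz)$ at $r_iz$ if and only if $S_zc'\in B'_{[i]}$ and
$\bn(S_zc')=\bn(b_{[i]})$. This proves the claim, and with it the implication (A)$\Rightarrow$(B).

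Assume (B). We prove by induction on $|L|\ge1$ that $\bo_L$ is matched. The case $|L|=1$ has just been treated, so let $|L|\ge2$. Put
$C_L=\{p\in V\mid\alpha_i(p)\ge0\text{ for } i\in L\}$.

\medskip\noindent\emph{Step 1.} Let $p\in C_L$. We claim that the $L$-alcoves around $p$ are all $\succeq\bo_L$, that they have a
greatest member $\mathbf t$, and that
\begin{equation}\label{e:local}
\begin{gathered}
\text{if $p$ lies on an $L$-wall and the neighbors of $\mathbf t$ around $p$ are matched,}\\
\text{then all $L$-alcoves around $p$ are matched.}
\end{gathered}
\end{equation}
An $L$-root $\beta$ with $\ol\beta>0$ that is positive on $w_0$ has positive constant term. So $\beta(p)>0$, which gives the first
assertion.

Choose $p'=p+t\nu_L$ by Lemma~\ref{l:far}, so that all alcoves around $p'$ are $\succeq w_0$, and those lying in matched $L$-alcoves are
matched. The alcoves around $p'$ form a coset $xW_J$ with $J\subsetneq I$. Take for $x$ the one containing $p'-\epsilon\nu_\emptyset$, for
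small $\epsilon>0$. Then $x\prec xr_j$ for all $j\in J$, and $xw_J$ is the greatest member of the coset. Now \eqref{e:local} follows from
Lemma~\ref{l:match}\,(3).

\medskip\noindent\emph{Step 2.} All but finitely many $L$-alcoves $\ba\succeq\bo_L$ are matched. Indeed, for each $i\in L$, the inductive
hypothesis gives a matched $L$-alcove $\ba_i\subset\bo_{L\setminus\{i\}}$. Let $\beta$ be an $L$-root with $\ol\beta>0$ that is positive on
$\ba_i$.

If $\beta$ is an $(L\setminus\{i\})$-root, it is positive on $\bo_L$, and hence on $\ba$. Otherwise $\ol\beta$ involves $\ol\alpha_i$. The
functions $\alpha_k$, $k\in L$, are bounded below on the union of all $\ba\succeq\bo_L$, and the constant term of $\beta$ is bounded below.
So $\beta$ is positive on $\ba$ once $\alpha_i$ exceeds, somewhere on $\ba$, a bound independent of $\beta$. In that case $\ba\succeq\ba_i$,
and $\ba$ is matched. This applies, for some $i\in L$, to all but finitely many $\ba$.

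\medskip\noindent\emph{Step 3.} Let $\mathcal N$ consist of the $L$-alcoves contained in $C_L$, together with their neighbors. By Step~1 they
are all $\succeq\bo_L$. We claim that they are all matched. Write $|\ba|$ for the number of $L$-walls separating $\ba$ from $\bo_L$. If the
claim fails, then by Step~2 there is an unmatched $\ba\in\mathcal N$ with $|\ba|$ maximal.

Each simplex factor of an $L$-alcove has a wall that leads to a greater $L$-alcove, because the linear parts of the roots bounding a simplex
satisfy a linear relation with positive coefficients. Choose a neighbor $\ba'\succ\ba$ contained in $C_L$. If $\ba\subset C_L$, any greater
neighbor will do; otherwise take a neighbor in $C_L$.

Next choose a neighbor $\ba''\succ\ba'$ such that the two walls crossed are not parallel. This is possible because $|L|\ge2$. If $L$ is
connected, no two walls of $\ba'$ are parallel; if it is not, use another simplex factor. The two walls meet in a face of $\ba'$ of codimension
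two. Let $p\in C_L$ be a point of this face.

The three $L$-alcoves $\ba,\ba',\ba''$ are around $p$. So the greatest $L$-alcove $\mathbf t$ around $p$ lies in $C_L$ and satisfies
$|\mathbf t|\ge|\ba|+2$. Its neighbors belong to $\mathcal N$ and are separated from $\bo_L$ by at least $|\ba|+1$ walls. They are matched by the
maximality of $|\ba|$. By \eqref{e:local}, $\ba$ is matched, a contradiction.

\medskip\noindent\emph{Step 4.} Take $p=0$. The greatest $L$-alcove around $0$ lies in $C_L$, so its neighbors are matched by Step~3. Since
$\bo_L$ is around $0$, it is matched by \eqref{e:local}. This completes the induction, and the case $L=I_0$ is (A).
\end{proof}

\subsection{Proof of Theorem~\ref{t:embed}.}\label{ss:pf1}

Let $B$ again be the tensor product of KR crystals. Both $B$ and $\BB(\lambda)_{\cl}$ are simple of top weight $\lambda$. By
Lemmas~\ref{l:KRedge} and \ref{l:LSedge}, their edges at $i$ have types $\xi^{(i)}$ and $(1^N)$, where $N=m_i\lambda(h_i)$.

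Let $b\in B$ be highest. By Lemma~\ref{l:rank1}\,(1) and \eqref{e:virtual}, it satisfies condition (B) of Proposition~\ref{p:key} with
$B'=\BB(\lambda)_{\cl}$. So there is a unique highest path $\Theta(b)$ satisfying \eqref{e:char}.

Now apply Proposition~\ref{p:key} with the two crystals interchanged. It shows that $\Theta$ is injective on highest elements. Together with
\eqref{e:virtual}, it also shows that a highest path $\eta$ lies in the image if and only if $\bn(\bw_i(\eta))\in\bn(\sB_{\xi^{(i)}})$ for all
$i\in I_0$. By Lemma~\ref{l:rank1}\,(2), this means that $\eta$ is $\xi$-admissible.

Finally, $b$ and $\Theta(b)$ have the same weight, so there is a unique isomorphism between their classical components. These isomorphisms define
$\Theta$ on all of $B$. \qed

\subsection{Proof of Theorem~\ref{t:energy}.}\label{ss:pf2}

By Lemma~\ref{l:conv}\,(1), there is $z\succeq1$ such that every trajectory from $w_0$ in any of the crystals $B$, $B_l$, $B_l\otimes B_l$,
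$\BB(\lambda)_{\cl}$ has reached $S_{z^{-1}}u$ at $z$. Note that $S_{z^{-1}}u$ lies in the classical component of $u$.

Fix a minimal gallery from $w_0$ to $z$ passing through $1$. For an element $c$ of one of these crystals, let $N(c)$ be the total number of times
that $e_0$ is applied in following its trajectory along this gallery. Put $d(c)=N(c)-N(u)$. The first part of the gallery takes $c$ to a highest
element without using $e_0$, so $d$ is constant on classical components.

Summing the formula of Lemma~\ref{l:deg} along the gallery gives $\Deg_\lambda=d$ on $\BB(\lambda)_{\cl}$. By \eqref{e:char}, we have
$d\circ\Theta=d$. It remains to prove that $D_B=d$ on $B$.

Put $\mathcal H(b)=\sum_{k<l}H(b_k\otimes b_l^{(k+1)})$. This function is constant on classical components and vanishes at $u$. Suppose that
$e_0b\ne\bzero$. For $k\le l$, move $B_l$ to position $k$, and let $\chi_l^{(k)}$ be $1$ if $e_0$ then acts on the factor $B_l$, and $0$ otherwise.
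By the defining property of $H$, the term of $\mathcal H$ indexed by $(k,l)$ increases by $\chi_l^{(k)}-\chi_l^{(k+1)}$ when $e_0$ is applied.
Since $\sum_l\chi_l^{(l)}=1$, we obtain
\[
\mathcal H(e_0b)-\mathcal H(b)=\sum_{l=1}^n\chi_l^{(1)}-1 .
\]
By \eqref{e:tensor}, the first factor $b_l^{(1)}$ follows its own trajectory. Summing along the gallery therefore gives
$N(b)=\mathcal H(b)+\sum_lN(b_l^{(1)})$. Subtracting the same equation for $u$, we get
\begin{equation}\label{e:split}
d(b)=\mathcal H(b)+\sum_{l=1}^nd\bigl(b_l^{(1)}\bigr).
\end{equation}

Apply \eqref{e:split} to $u^\flat\otimes c\in B_l\otimes B_l$. Here $R$ is the identity and $d(u^\flat)=0$, so
$d(u^\flat\otimes c)=H(u^\flat\otimes c)$. On the other hand, the trajectory of $u^\flat$ from $w_0$ is $y\mapsto S_{y^{-1}}u$, and it has
$\vp_j=0$ at each step $y\prec yr_j$. By \eqref{e:tensor}, both factors of $u^\flat\otimes c$ then follow their own trajectories, so
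$d(u^\flat\otimes c)=d(c)$. Hence
\[
d(c)=H(u^\flat\otimes c)\qquad\text{for all } c\in B_l .
\]
Substituting this into \eqref{e:split} gives the right-hand side of \eqref{e:D}. \qed

\subsection{Consequences for one-dimensional sums.}

For a path $\eta$ we have $\ve_0(\eta)=-\min_t(\eta(t))(h_0)$, so Corollary~\ref{i:sum} follows from Theorem~\ref{i:main}. By
Lemma~\ref{l:rank1}, a word emptied by $T_\xi$ is also emptied by $T_{\xi'}$ whenever $\xi$ dominates $\xi'$. This proves
Corollary~\ref{i:mono}. The same lemma shows that $\BB(\lambda;\xi)$ does not depend on the order of the factors of $B$. By the uniqueness in
Theorem~\ref{t:embed}, $\Theta$ turns every combinatorial $R$-matrix into the identity map of $\BB(\lambda;\xi)$.

\begin{rem}\label{rem:flat}
In \cite{HKOTT}, the term $H(u^\flat\otimes c)$ of \eqref{e:D} is replaced by $H(b^\natural\otimes c)$. Here $b^\natural\in B^{i,s}$ is a
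classically lowest element with $\vp_0(b^\natural)=\kappa$, the level of $B^{i,s}$. For $s=1$ the two terms differ by a constant, by
\cite[Theorem~4.1.3]{NS}.

The same is true in all nonexceptional types. It suffices to consider a highest $c$. Then $u^\flat\otimes c$ and $u\otimes c$ lie in the same
classical component, so $H(u^\flat\otimes c)=H(u\otimes c)$.

The explicit formulas of \cite[\S4 and Erratum]{OS} express $c$ as a monomial in the $e_j$, $j\ne i$, applied to $u$. In this monomial each power
$e_0^t$ is applied to an element of weight $\mu$ with $-\mu(h_0)\ge t+\kappa$. Thus $e_0$ is applied only to elements with $\ve_0>\kappa$. Since
$\vp_j(u)=0$ for $j\ne i$, the monomial acts on the right factor of both $u\otimes u$ and $b^\natural\otimes u$. Hence $H(u\otimes c)$ and
$H(b^\natural\otimes c)-H(b^\natural\otimes u)$ both equal minus the number of occurrences of $e_0$.

In these cases, therefore, $X_\kappa(B,\mu;q)$ is the 1dsum of \cite{HKOTT}, normalized so that $u$ has energy zero.
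\end{rem}

\end{document}
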